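\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HdR}{\mathrm{H}^1_{\mathrm{dR}}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceiling}[1]{\lceil #1\rceil}

\title[Optimal bounds on Ekedahl-Oort types of double covers]{Optimal bounds on the Ekedahl-Oort types of $\Z/2\Z$-covers in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

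\begin{document}

\begin{abstract}
Let $Y\to X$ be a $\Z/2\Z$-cover of curves in characteristic two, branched at one point with ramification break $d$, and let $l_X$ be the genus of $X$ minus its $2$-rank. Booher, Groen and Kramer-Miller approximated the final type of $Y$ with an error of about $l_X\log_2 d$. We reduce the error to $\frac13 l_X\log_2 d+O(l_X)$, and we prove that the constant $\frac13$ is optimal for every positive value of $l_X$. The logarithm cannot be removed for any non-ordinary base curve. For a general cover of a fixed curve, however, the error is bounded, and we compute all but $O(\log d)$ entries of the final type exactly. The upper bounds extend to any number of branch points.

2020 MSC: 11G20, 14H30, 14H40, 14F40, 14L15.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic two, and let $\pi:Y\to X$ be a $\Z/2\Z$-cover of smooth, proper, connected curves over $k$. Suppose that $\pi$ is branched at $m\geq1$ points $P_1,\dots,P_m$, with ramification breaks $d_1,\dots,d_m$; these are odd positive integers. For a curve $C$ we write $g_C$, $f_C$ and $a_C$ for its genus, $2$-rank and $a$-number, and $l_C=g_C-f_C$ for its local rank, so that $a_C\le l_C$. The Riemann-Hurwitz and Deuring-Shafarevich formulas \cite{Subrao} give
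\begin{equation}\label{eq:lY}
l_Y=2l_X+\sum_{i=1}^m\frac{d_i-1}{2}.
\end{equation}
We are concerned with a finer invariant, the Ekedahl-Oort type of $Y$. This is the isomorphism class of $\mathrm{Jac}(Y)[2]$, or equivalently \cite{Oda} of the Dieudonn\'e module $\HdR(Y)$. It is recorded by the final type $[\nu_1,\dots,\nu_{g_Y}]$ of \cite{Oort}. Since $\nu_i=i$ for $i\le f_Y$, all the remaining information is in the function
\[
\mu(i)=\nu_{f_Y+i}-f_Y\qquad(0\le i\le l_Y),
\]
where $\nu_0=0$.

\begin{definition}\label{def:Md}
For odd $d\ge1$, let $M_d$ be the Dieudonn\'e module with basis $e_1,\dots,e_{d-1}$ and
\[
Ve_j=\begin{cases}e_{j/2}&j\text{ even},\\0&j\text{ odd},\end{cases}
\qquad
Fe_j=\begin{cases}0&j<d/2,\\e_{2j-d}&j>d/2.\end{cases}
\]
The $i$-th entry of its final type is $\floor{i/2}$. The \emph{error} of the cover $\pi$ is
\[
\cE(\pi)=\max_{0\le i\le l_Y}\bigl|\mu(i)-\floor{i/2}\bigr|.
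\]
\end{definition}

Elkin and Pries \cite{EP} determined the Ekedahl-Oort type of $Y$ when $X=\PP^1$. Booher, Groen and Kramer-Miller extended this to every ordinary $X$: the local-local part of $\HdR(Y)$ is then $\bigoplus_iM_{d_i}$ \cite[Theorem 1.2]{BGK}. Over a non-ordinary base the type varies with the cover. For one branch point with break $d>1$, their estimate \cite[Theorem 1.7]{BGK} is that for $2l_X\le i\le l_Y$
\begin{equation}\label{eq:BGK}
\bigl|\mu(i)-\floor{i/2}\bigr|\le
\begin{cases}\frac32\ceiling{\log_2(d-1)}\,l_X&\text{if }d\le4g_X-5,\\
\ceiling{\log_2(d-1)}\,l_X&\text{if }d>4g_X-5.\end{cases}
\end{equation}
Related work treats the $a$-number of $Y$ \cite{Voloch,BC} and unramified covers \cite{CU}.

In this paper we find the true size of the error in \eqref{eq:BGK}. We begin with the upper bound.

\begin{theorem}\label{thm:upper}
Suppose $X$ is not ordinary, and put $d=d_1+\dots+d_m$. Then
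\[
\cE(\pi)\le\frac b3\log_2\Bigl(1+\frac db\Bigr)+6l_X+\frac32(m-1)
\]
with $b=l_X$. If $d_i\ge16g_X$ for some $i$, the same inequality holds with $b=a_X$.
\end{theorem}

The leading term cannot be improved, whatever the local rank and the break.

\begin{theorem}\label{thm:sharp}
Let $l\ge1$, let $d\ge2l$ be odd, and put $\Lambda=\log_2(d/l)$. There are a curve $X$ with $l_X=a_X=l$ and a cover $\pi:Y\to X$, branched at one point with break $d$, such that
\[
\cE(\pi)\ge\frac l3\bigl(\Lambda-\log_2\Lambda\bigr)-11l.
\]
\end{theorem}

Thus the largest error of a one point cover with break $d$ over a curve of local rank $l$ is $(\frac13+o(1))\,l\log_2(d/l)$ as $d/l\to\infty$, uniformly in $l$.

The base curve in Theorem~\ref{thm:sharp} depends on $d$. For a fixed curve $X$ and a point $P\in X$, let $\cE(X,P,d)$ be the largest error of a cover branched only at $P$ with break $d$.

\begin{theorem}\label{thm:fixed}
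For every non-ordinary curve $X$ and every $P\in X$,
\[
\frac{a_X}{2\log_2(16g_X)}\le\limsup_{d\to\infty}\frac{\cE(X,P,d)}{\log_2d}\le\frac{a_X}{3}.
\]
If $a_X=1$, for instance if $X$ is the supersingular elliptic curve, the limit superior equals $\frac13$.
\end{theorem}

In particular, the one point covers of $X$ have bounded error exactly when $X$ is ordinary. The covers with large error are special, as the next result shows.

\begin{theorem}\label{thm:general}
Let $X$ be non-ordinary and let $P\in X$. There is a constant $C=C(X)$ with the following property. For every odd $d\ge C$ and every $\psi$ in a dense open subset of $H^0(X,\cO_X(dP))$, the cover $y^2+y=\psi$ satisfies $\cE(\pi)\le7l_X$, and
\[
\mu(i)=\floor{i/2}+l_X
\]
for all but at most $C\log_2d$ of the indices $0\le i\le l_Y$.
\end{theorem}

\begin{remark}
For several branch points, \cite[\S6.4]{BGK} bounds those entries of the final type that are indexed by words in $V$ and $\perp$, with an error depending on the word. Theorem~\ref{thm:upper} applies to all entries. If $\mu$ is compared with the final type of $\bigoplus_iM_{d_i}$ instead of with $\floor{i/2}$, there is also a bound that does not involve $m$; see Theorem~\ref{thm:many}.
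\end{remark}

\subsection{Structure of the paper}

Section~\ref{sec:ext} is linear algebra. The canonical filtration of a Dieudonn\'e module is built by applying words in $V$ and $F^{-1}$. In an extension of modules each occurrence of $V$ can contribute extra dimensions, and we give an exact formula for these contributions. We also order the occurrences of $V$ so that an entire chain obeys the bound that one would expect for a single occurrence. The use of linear relations here comes from the method of functorial filtrations of Gelfand and Ponomarev \cite{GP} and Ringel \cite{Ringel}.

In Section~\ref{sec:dR} we filter $\HdR(Y)$ by the image of $\pi^*$ and the kernel of $\pi_*$, much as Cais and Ulmer \cite{CU} do for unramified covers. We compute the middle graded piece with the enhanced differentials of \cite{BGK}, and relate the extension to the local expansions of the exact regular differentials on $X$.

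Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. The constant $\frac13$ arises because the occurrences of $V$ in a word of length $n$ and in its dual can be covered by $\frac23n+O(1)$ chains. Words of period three are extremal. In Section~\ref{sec:lower} we construct covers on which these words have the largest possible effect, and prove Theorems~\ref{thm:sharp} and~\ref{thm:fixed}. Section~\ref{sec:general} proves Theorem~\ref{thm:general}.

\begin{remark}
We have not optimized the additive constants, so \eqref{eq:BGK} can be the better bound for small $d$. We do not determine the term of order $l\log\Lambda$ that separates Theorems~\ref{thm:upper} and~\ref{thm:sharp}, nor the exact limit superior in Theorem~\ref{thm:fixed} when $a_X\ge2$. That limit superior need not be a limit: over the supersingular elliptic curve the error is bounded along $d=2^n+1$ \cite[\S5.3]{BGK}.
\end{remark}

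\section{Canonical filtrations of extensions}\label{sec:ext}

A \emph{$BT_1$ module} is a finite-dimensional mod-$2$ Dieudonn\'e module in which $\ker F=\im V$ and $\ker V=\im F$. This is the exactness of a periodic complex, so if two terms of a short exact sequence are $BT_1$ modules, then so is the third. A surjection of $BT_1$ modules is surjective on $\ker F=\im V$. We write $F_A$ and $V_A$ when the module $A$ needs to be named.

\subsection{Words and final types}

A \emph{word} is a finite string $w=w_1\cdots w_n$ of zeros and ones. We let the letter $0$ act on the subspaces of a $BT_1$ module $A$ by $V$, and the letter $1$ by $F^{-1}$, and we put $w(U)=w_1(\cdots w_n(U)\cdots)$. Set
\[
A_w=w(\ker F),\qquad [w]=0.w_1\cdots w_n1\quad\text{(in binary)}.
\]
The $A_w$ are submodules, and together with $0$ and $A$ they form the canonical filtration. Since $VU\subseteq\ker F\subseteq F^{-1}U'$ for all $U$ and $U'$, removing a common prefix shows that $A_w\subseteq A_{w'}$ whenever $[w]\le[w']$. For every subspace $U$,
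\begin{equation}\label{eq:sum}
\dim VU+\dim F^{-1}U=\dim U+\dim\ker F.
\end{equation}
Let $\bar w$ be the word obtained by exchanging $0$ and $1$, so that $[\bar w]=1-[w]$. If $A$ and $A'$ are perfectly paired, with $F$ and $V$ adjoint to one another, then
\begin{equation}\label{eq:dual}
w(U)^\perp=\bar w(U^\perp),\qquad (A_w)^\perp=A'_{\bar w}.
\end{equation}

We use the following facts from \cite{Oort}. A self-dual $BT_1$ module $A$ has a final filtration, which is a complete flag $(A^i)$ stable under $V$ and $F^{-1}$. It consists of submodules and refines the canonical filtration. The function $\mu_A(i)=\dim VA^i$ does not depend on the flag, and it is affine between consecutive dimensions occurring in the canonical filtration. Its first half is the final type of $A$.

For finite or infinite strings $p,p'$, write $p\prec p'$ if they differ at a place where both are defined, and $p$ has a $0$ at the first such place. This relation is transitive. For a word $u=u_1\cdots u_n$ and a subspace $E$, let $u^*(E)$ be obtained from $E$ by reading $u_1,\dots,u_n$ in this order, applying $V^{-1}$ for each $0$ and $F$ for each $1$.

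\begin{lemma}\label{lem:relation}
Let $N$ be a $BT_1$ module.
\begin{enumerate}
\item For $E\subseteq N$ we have $\dim u(E)=\dim u(0)+\dim(E\cap u^*(N))-\dim(E\cap u^*(0))$.
\item For all words $u,u',c$ we have $(u'1c)^*(N)\subseteq(u0c)^*(0)$. Moreover $(1c)^*(N)=(0c)^*(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Relate $z_n$ to $z_0$ if there are intermediate vectors with $z_{q-1}=Vz_q$ when $u_q=0$ and $Fz_{q-1}=z_q$ when $u_q=1$. Then $u(E)$ and $u^*(E)$ are the image and preimage of $E$ under this relation. The relation induces a semilinear bijection $u^*(N)/u^*(0)\to u(N)/u(0)$, under which the image of $E\cap u^*(N)$ is $u(E)/u(0)$. This gives (1). For (2), note that $(u'1c)^*(N)\subseteq c^*(FN)=c^*(\ker V)\subseteq(u0c)^*(0)$, with equalities if $u$ and $u'$ are empty.
\end{proof}

\subsection{The contribution of a letter}

Fix an exact sequence of $BT_1$ modules
\[
0\to N\to Q\xrightarrow{\ \tau\ }M\to0.
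\]
For subspaces $E\subseteq N$ and $U\subseteq Q$, put
\[
\Theta(E,U)=\tau(U\cap V^{-1}E)\subseteq\ker V_M.
\]
This space increases with both $E$ and $U$. A word applied to a subspace of $N$ is always computed inside $N$.

\begin{definition}
Fix a submodule $U\subseteq Q$. For a word $w$ put $U_q=w_{>q}(U)$, where $w_{>q}=w_{q+1}w_{q+2}\cdots$. A \emph{site} is a pair $(w,q)$ with $w_q=0$. Its \emph{past} is $w_qw_{q-1}\cdots w_1$ and its \emph{tail} is $w_{>q}$. To a site we attach
\[
Z_q=\Theta(w_{<q}^*(N),U_q),\qquad B_q=\Theta(w_{<q}^*(0),U_q),\qquad\delta_q=\dim Z_q/B_q.
\]
If $w_q=1$, all three are taken to be zero.
\end{definition}

\begin{proposition}\label{prop:excess}
With this notation the following hold.
\begin{enumerate}
\item $\dim(w(U)\cap N)=\dim w(U\cap N)+\sum_q\delta_q$.
\item $\sum_{q>n}\delta_q\le\dim w_{\le n}(N)-\dim w_{\le n}(0)$ for every $n$.
\item $\delta_q\le\dim(\ker F_M\cap\ker V_M)$.
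\item The sum of $\delta_q$ over any string of consecutive zeros is at most $\dim M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $E_q=U_q\cap N$ and $H_q=w_{\le q}(E_q)$. If $w_q=1$, then $E_{q-1}=F_N^{-1}E_q$ and so $H_{q-1}=H_q$. If $w_q=0$, then $H_{q-1}=w_{<q}(E_{q-1})$ and $H_q=w_{<q}(VE_q)$. In this case, for any $E\subseteq N$,
\begin{align*}
\dim(E_{q-1}\cap E)&=\dim(U_q\cap V^{-1}E)-\dim(U_q\cap\ker V),\\
\dim(VE_q\cap E)&=\dim(E_q\cap V^{-1}E)-\dim(E_q\cap\ker V).
\end{align*}
The difference of these numbers is $\dim\Theta(E,U_q)-\dim\Theta(0,U_q)$. Lemma~\ref{lem:relation}(1) now gives $\dim H_{q-1}-\dim H_q=\delta_q$. Summing over $q$ proves (1). It also proves (2), because $w_{\le n}(0)\subseteq H_q\subseteq w_{\le n}(N)$ for $q\ge n$.

At a site we have $Z_q\subseteq C_q$, where $C_q=\tau(U_q)\cap\ker V$. Since $U_q$ is a submodule, $F$ maps $C_q$ into $\tau(U_q\cap\ker V)\subseteq B_q$. The kernel of this map lies in $\ker F_M\cap\ker V_M$, which gives (3). Finally $\dim C_q=\dim\tau(U_q)-\dim\tau(U_{q-1})$, which gives (4).
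\end{proof}

We say that a site $(w,q)$ \emph{dominates} a site $(w',q')$ if their pasts satisfy $p\prec p'$ and $w_{>q}(U)\supseteq w'_{>q'}(U)$. The two words may be different. A \emph{chain} is a set of sites totally ordered by domination.

\begin{lemma}\label{lem:chain}
The sum of $\delta_q$ over a chain is at most the largest value of $\dim Z_q$ on it, and hence at most $\dim\ker V_M$. A string of consecutive zeros preceded by a $1$ is a chain.
\end{lemma}

\begin{proof}
If $(w,q)$ dominates $(w',q')$, then Lemma~\ref{lem:relation}(2) and the monotonicity of $\Theta$ give $Z_{q'}\subseteq B_q$. The spaces $Z\supseteq B\supseteq Z'\supseteq B'\supseteq\cdots$ along a chain are therefore nested, which proves the first claim. Adjacent sites $q$ and $q-1$ in a string as in the second claim have pasts $0^{c+1}1\cdots\prec0^c1\cdots$, and $U_q\supseteq VU_q=U_{q-1}$.
\end{proof}

Except in Section~\ref{ss:many} we take $U=\ker F_Q$. Then $U_q=Q_{w_{>q}}$, so the inclusion required for domination holds as soon as $[w_{>q}]\ge[w'_{>q'}]$. We write $Z_q(w)$ and $B_q(w)$ to indicate the word, and we put
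\begin{equation}\label{eq:delta}
\delta(w)=\sum_q\delta_q=\dim(Q_w\cap N)-\dim N_w,\qquad\theta(w)=\sum_q\dim Z_q(w).
\end{equation}

\section{De Rham cohomology of double covers in characteristic $2$}\label{sec:dR}

We return to the cover $\pi$, and abbreviate $g=g_X$, $l=l_X$ and $a=a_X$.

\subsection{A filtration of Dieudonn\'e modules}

The maps $\pi^*$ and $\pi_*$ on $\HdR$ are adjoint maps of Dieudonn\'e modules. They satisfy $\pi_*\pi^*=2=0$ and $\pi^*\pi_*=1+\sigma$, where $\sigma$ is the involution of $Y$. The map $\pi^*$ is injective on regular differentials. It is injective on $H^1(X,\cO_X)$ because the line bundle $\pi_*\cO_Y/\cO_X$ has degree $-\sum_i(d_i+1)/2<0$. Hence $\pi^*$ is injective and $\pi_*$ is surjective on $\HdR$.

Let $L$ and $M$ be the local-local parts of $\HdR(Y)$ and $\HdR(X)$. Their dimensions are $2l_Y$ and $2l$, and $\mu$ is the first half of $\mu_L$. Define
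\[
K=\ker(\pi_*:L\to M)=(\pi^*M)^\perp,\qquad Q=L/\pi^*M,\qquad N=K/\pi^*M.
\]
These are $BT_1$ modules, $K$ is dual to $Q$, and $N$ is self-dual. We apply Section~\ref{sec:ext} to the sequence $0\to N\to Q\to M\to0$, with $\tau$ induced by $\pi_*$.

\begin{lemma}\label{lem:LQ}
For every word $w$,
\[
0\le\dim(L_w\cap K)-\dim K_w\le\theta(w)\qquad\text{and}\qquad\dim L_w\ge\dim Q_w-\theta(\bar w).
\]
\end{lemma}

\begin{proof}
The projection $L\to Q$ maps the extension $0\to K\to L\to M\to0$ to the extension above and is the identity on $M$. So each space $Z_q$ of the former is contained in the corresponding space of the latter. The first claim follows from Proposition~\ref{prop:excess}(1). Applied to $\bar w$, it gives $\dim L_{\bar w}\le\dim K_{\bar w}+\theta(\bar w)+2l$. By \eqref{eq:dual} we have $\dim L_{\bar w}=\dim L-\dim L_w$ and $\dim K_{\bar w}=\dim L-2l-\dim Q_w$, and the second claim follows.
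\end{proof}

\subsection{The middle graded piece}

We represent de Rham classes as in \cite[\S2]{BGK}. A class is given by a pair $(\eta,f)$, where $\eta$ is a meromorphic differential and $f$ is a collection of principal parts such that $\eta-df$ is regular at each point. The pairs coming from rational functions represent zero. One has $F(\eta,f)=(0,f^2)$ and $V(\eta,f)=(\cC\eta,0)$, where $\cC$ is the Cartier operator.

A formal parameter $t_i$ at $P_i$ is \emph{adapted} if the completed extension is given by $y_i^2+y_i=t_i^{-d_i}$. One obtains such a parameter by extracting a $d_i$-th root. At the point above $P_i$, the orders of $t_i$, $y_i$ and $dt_i$ are $2$, $-d_i$ and $d_i+1$. For $1\le j<d_i$, choose a differential $\eta_{i,j}$ on $X$ that is regular outside $P_i$ and has polar part $t_i^{-j}\,dt_i/t_i$. Since $dy_i=t_i^{-d_i}\,dt_i/t_i$ and $y_i\,dt_i$ is regular, the pair
\[
\hat e_{i,j}=(\pi^*\eta_{i,j},\ t_i^{d_i-j}y_i)
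\]
defines a class in $\HdR(Y)$. It is fixed by $\sigma$, so it lies in $\ker\pi_*$. Let $e_{i,j}$ be its image in $\ker\pi_*/\im\pi^*$. These classes are variants of those in \cite[\S3.2]{BGK}, and the next statement extends the computation made in \cite[\S4.1]{BGK} for ordinary $X$.

\begin{proposition}\label{prop:N}
The $e_{i,j}$ form a basis of $N$, which identifies $N$ with $\bigoplus_iM_{d_i}$.
\end{proposition}

\begin{proof}
We drop the index $i$ while checking the formulas of Definition~\ref{def:Md}. If $j<d/2$, then $t^{d-j}y$ is regular, so $\hat e_j=(\pi^*\eta_j,0)$ and $F\hat e_j=0$. Modulo regular differentials on $X$, the form $\cC\eta_j$ equals $\eta_{j/2}$ for even $j$ and $0$ for odd $j$. This gives the formula for $V$. If $j>d/2$, put $j'=2j-d$, which is odd. Then $F\hat e_j=(0,\,t^{d-j'}y+t^{-j'})$, and so
\[
F\hat e_j-\hat e_{j'}=\pi^*(\eta_{j'},t^{-j'}).
\]

We obtain a homomorphism $\bigoplus_iM_{d_i}\to\ker\pi_*/\im\pi^*$. Both $F$ and $V$ are nilpotent on its source, so it lands in $N$, and injectivity may be checked on $\ker F$. Suppose that a combination of the $\pi^*\eta_{i,j}$ with $j<d_i/2$ equals $\pi^*c$. Then $Fc=0$, so $c$ is a regular differential, and comparing polar parts shows that the combination is trivial. Finally $\dim N=2l_Y-4l=\sum_i(d_i-1)$ by \eqref{eq:lY}.
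\end{proof}

By induction on the length of the word,
\begin{equation}\label{eq:Nw}
N_w=\langle e_{i,j}:j/d_i<[w]\rangle,\qquad\dim N_w=\sum_i\floor{d_i[w]}.
\end{equation}
In the same way, $u(0)$ and $u(N)$ are spanned by basis vectors, and the $e_{i,j}$ that lie in $u(N)$ but not in $u(0)$ are those for which the binary expansion of $j/d_i$ begins with $u$.

\subsection{Lifting exact differentials}

Let $W=\ker F_M\cap\ker V_M$. This is the space of exact regular differentials on $X$, and it has dimension $a$. Expand $\omega\in W$ at $P_i$ as $\sum_sc_{i,s}(\omega)\,t_i^s\,dt_i/t_i$; only odd $s\ge1$ occur. Define a linear map $\xi:W\to N$ by
\[
\xi(\omega)=\sum_i\sum_{s<d_i}c_{i,s}(\omega)\,e_{i,d_i-s}.
\]
For the supersingular elliptic curve, the calculation behind the next lemma appears in \cite[\S5.2]{BGK}.

\begin{lemma}\label{lem:lift}
Every $\omega\in W$ has a lift $\lambda(\omega)\in\ker F_Q$ with $V\lambda(\omega)=V\xi(\omega)$.
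\end{lemma}

\begin{proof}
Choose a regular differential $\tilde\omega\in\ker F_L$ with trace $\omega$. Above $P_i$ we have $\tilde\omega=y_i\omega+\beta_i$ with $\beta_i\in k((t_i))\,dt_i$. As $y_i\omega$ is regular on $Y$, so is $\beta_i$. Hence its pole order at $P_i$ is at most $(d_i+1)/2$.

The form $\cC\tilde\omega$ has trace zero, so it is the pullback of a differential $\eta$ on $X$ that is regular away from the $P_i$. From $y_i=y_i^2+t_i^{-d_i}$ and $\cC\omega=0$ we find that the expansion of $\eta$ at $P_i$ is $\cC(t_i^{-d_i}\omega+\beta_i)$. The residues of $\eta$ vanish, because a power of $\cC$ kills $\eta$. Comparing polar parts, the image of $V\tilde\omega$ in $N$ is $V(\xi(\omega)+z)$, where $z$ is a combination of the $e_{i,j}$ with $j<d_i/2$. Since $Fz=0$, we may take $\lambda(\omega)=\tilde\omega-z$.
\end{proof}

\begin{definition}
For $c,r\ge1$, we say that $G(c,r)$ holds if, for every nonzero $\omega\in W$, the vector $\xi(\omega)$ involves some $e_{i,j}$ with $2^c\mid j$ and $j/d_i>1-2^{-r}$.
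\end{definition}

This condition becomes weaker when $c$ or $r$ is decreased.

\begin{lemma}\label{lem:G}
Suppose that $G(c,r)$ holds.
\begin{enumerate}
\item $\Theta(\ker V_N^{c-1},\ker F_Q^r)=0$ and $\tau(\ker F_Q^{r+1})=\ker F_M$.
\item If the past of a site $(w,q)$ begins with $0^{c-1}1$ and $[w_{>q}]\le1-2^{-r}$, then $Z_q(w)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\tau(\ker F_Q^r)=\ker F_M$; this is clear for $r=1$, and otherwise we may assume it by induction on $r$. Let $z\in\ker F_Q^r$ satisfy $Vz\in\ker V_N^{c-1}$. Then $\omega=\tau z$ lies in $W$, and $z=\lambda(\omega)+z'$ with
\[
z'\in\ker F_N^r=\langle e_{i,j}:j/d_i<1-2^{-r}\rangle.
\]
Now $V^c(\xi(\omega)+z')=0$, so $\xi(\omega)+z'$ involves no $e_{i,j}$ with $2^c\mid j$. By $G(c,r)$ we get $\omega=0$, which is the first assertion of (1). If $z\in\ker F_Q^{r+1}$, applying this assertion to $Fz$ shows that $Fz\in N\cap\ker V=FN$. Thus $z\in\ker F_Q+N$, which is the second.

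In the situation of (2) we have $w_{<q}^*(N)\subseteq V^{-(c-2)}(FN)=\ker V_N^{c-1}$ and $Q_{w_{>q}}\subseteq Q_{1^{r-1}}=\ker F_Q^r$, so (1) applies.
\end{proof}

A nonzero $\omega\in W$ has $c_{i,s}(\omega)\ne0$ for some odd $s\le2g-1$. Hence $G(1,3)$ holds if some $d_i\ge16g$. Lemma~\ref{lem:G}(1) then gives
\begin{equation}\label{eq:ZW}
Z_q(w)\subseteq W\qquad\text{if }\max_id_i\ge16g\text{ and }[w_{>q}]\le\tfrac{15}{16}.
\end{equation}

\section{Upper bounds on the final type}\label{sec:upper}

\subsection{The setting}

For a word $v$ put $D(v)=2\dim L_{0v}-\dim L_v$. This is $2\mu_L(i)-i$ at $i=\dim L_v$. By \eqref{eq:sum} and \eqref{eq:dual},
\begin{equation}\label{eq:D}
D(v)=\dim L_{0v}+\dim L_{0\bar v}-l_Y=3l_Y-\dim L_{1v}-\dim L_{1\bar v}.
\end{equation}
In particular $D(v)=D(\bar v)$. Let $\Delta=\max_v|D(v)|$. Since $\mu_L$ is affine between canonical dimensions,
\begin{equation}\label{eq:EDelta}
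|\cE(\pi)-\tfrac12\Delta|\le\tfrac12,\qquad\text{and}\qquad\cE(\pi)\ge\tfrac12D(v)\text{ for all }v.
\end{equation}

The image of $L_w$ in $Q$ lies in $Q_w$. Both $L_w\cap\pi^*M$ and $\tau(Q_w)$ have dimension at most $2l$. Their dimensions are at most $l$ if $w$ begins with $0$, since they are then killed by $F$. So $\dim L_w\le\dim N_w+\delta(w)+4l$, and $4l$ may be replaced by $2l$ if $w$ begins with $0$. By \eqref{eq:Nw} and \eqref{eq:lY},
\[
\dim N_{0v}+\dim N_{0\bar v}\le l_Y-2l,\qquad\dim N_{1v}+\dim N_{1\bar v}\le3(l_Y-2l)+m.
\]
Inserting these estimates in the two expressions \eqref{eq:D} gives
\begin{equation}\label{eq:Dbound}
|D(v)|\le\max_{\epsilon\in\{0,1\}}\bigl(\delta(\epsilon v)+\delta(\epsilon\bar v)\bigr)+2l+m.
\end{equation}

\subsection{Covering the sites by chains}

Fix $v$ and $\epsilon$, and number the letters of $\epsilon v$ and $\epsilon\bar v$ so that $\epsilon$ has position $0$. Each position $q\ge1$ of $v$ is a site of exactly one of the two words. It is convenient to extend $v$ to the infinite string $\hat v=v1000\cdots$. For $q\ge1$, let $y$ be whichever of $\hat v$ and its complement has $y_q=0$, and put
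\[
p_q=y_qy_{q-1}\cdots y_1\epsilon,\qquad x_q=0.y_{q+1}y_{q+2}\cdots.
\]
Say that $q$ dominates $q'$ if $p_q\prec p_{q'}$ and $x_q\ge x_{q'}$. For a position of $v$, the string $p_q$ is the past of the corresponding site $(w,q)$, and $x_q=[w_{>q}]$. A chain of positions of $v$ is therefore a chain of sites. A \emph{run} is a maximal string of equal consecutive letters.

\begin{lemma}\label{lem:cover}
The positions in $[1,n]$ outside the first run of $\hat v$ can be partitioned into at most $\frac23n+3$ chains, in such a way that each $q$ with $x_q>\frac{15}{16}$ forms a chain by itself.
\end{lemma}

\begin{proof}
Call a run \emph{long} if its length is at least two. A \emph{block} consists of a long run together with the $h\ge0$ runs of length one that precede the next long run. Thus $\hat v$ consists of an initial stretch of runs of length one, possibly empty, followed by blocks. As in Lemma~\ref{lem:chain}, every run other than the first is a chain.

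\emph{Blocks.} Number the runs of length one in a block by $i=1,\dots,h$, and index $p$ and $x$ accordingly. The string $p_i$ agrees with $0101\cdots$ for exactly $i+1$ letters. The expansion defining $x_i$ agrees with $1010\cdots$ for exactly $h+1-i$ letters. For $i<i'$ it follows that
\begin{align}
p_i\prec p_{i'}&\text{ if $i$ is even},& p_i\succ p_{i'}&\text{ if $i$ is odd},\notag\\
x_i\ge x_{i'}&\text{ if $h-i'$ is odd},& x_i\le x_{i'}&\text{ if $h-i'$ is even}.\label{eq:future}
\end{align}
So $i$ and $i'$ are comparable whenever $i'-i\not\equiv h\pmod2$. If $h$ is even we group these positions into adjacent pairs, and if $h$ is odd we group them by parity. In both cases we use at most $\ceiling{h/2}$ chains. The whole block then needs at most
\[
1+\ceiling{h/2}\le\tfrac23(2+h)
\]
chains. This is at most two thirds of its length, with more than one chain to spare if the long run has length at least four.

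At most one block meets $[1,n]$ without being contained in it. If $h'\ge1$ of its runs of length one lie in $[1,n]$, it needs at most $1+\max(2,\ceiling{h'/2})\le\frac23(2+h')+1$ chains. Otherwise it needs at most one. So this block exceeds two thirds of its length in $[1,n]$ by at most one chain.

\emph{The initial stretch.} Suppose it occupies the positions $1,\dots,h$. Then \eqref{eq:future} still holds. The string $p_i$ consists of $i$ alternating letters followed by $\epsilon$, and this last letter breaks the alternation when $i\not\equiv\epsilon\pmod2$. For such $i$ and any $i'>i$, we have $p_i\prec p_{i'}$ if $i$ is odd and $p_i\succ p_{i'}$ if $i$ is even. Thus such an $i$ is comparable with every $i'>i$ satisfying $i'-i\equiv h\pmod 2$. If $h$ is odd, pair each such $i$ with $i+1$. If $h$ is even, put all such $i$ in one chain. Leave the other positions single. The first $h'$ positions of the stretch then need at most $\min(h',\frac{h'+3}2)\le\frac23h'+1$ chains.

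Finally, if $x_q>\frac{15}{16}$, then a run of length at least four begins at $q+1$. We split $q$ off as a separate chain. When the block beginning at $q+1$ lies in $[1,n]$, this uses its spare chain. There is at most one other such $q\le n$, so the total is at most $\frac23n+3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Fix $n\ge0$. Let $S$ be an upper bound, valid for all $v$ and $\epsilon$, for the sum of $\delta_q$ over the positions of $v$ in $[1,n]$ that lie outside the first run. We estimate the other terms of $\delta(\epsilon v)+\delta(\epsilon\bar v)$.

The sites at position $0$ or in the first run consist of one string of consecutive zeros and at most one further site. By Proposition~\ref{prop:excess}(3) and (4) they contribute at most $3l$. By Proposition~\ref{prop:excess}(2) and the description of $u(N)/u(0)$ after \eqref{eq:Nw}, the positions beyond $n$ contribute at most $\sum_i\ceiling{d_i/2^{n+1}}$ in each word. Hence \eqref{eq:Dbound} yields
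\begin{equation}\label{eq:master}
\Delta\le S+5l+m+2\sum_i\ceiling{d_i/2^{n+1}}.
\end{equation}

Each chain in Lemma~\ref{lem:cover} contributes at most $b$. For $b=l$ this is Lemma~\ref{lem:chain}. For $b=a$ it follows from Lemma~\ref{lem:chain} and \eqref{eq:ZW}, except for the single positions with $x_q>\frac{15}{16}$, to which Proposition~\ref{prop:excess}(3) applies. So we may take $S=b(\frac23n+3)$.

Choose $n=\floor{\log_2(1+d/b)}$. Then $2^{n+1}>d/b$, so $\sum_i\ceiling{d_i/2^{n+1}}\le b+m-1$ and
\[
\Delta\le\tfrac23bn+5b+5l+3m-2.
\]
Since $1\le b\le l$, the theorem follows from \eqref{eq:EDelta}.\qed

\subsection{Many branch points}\label{ss:many}

Extend the function $\mu_N$ of $N=\bigoplus_iM_{d_i}$ by a constant beyond $\dim N$.

\begin{theorem}\label{thm:many}
For every branched $\Z/2\Z$-cover and all $0\le i\le l_Y$,
\[
|\mu(i)-\mu_N(i)|\le l_X\bigl(\log_2d_{\max}+5\bigr),\qquad\text{where }d_{\max}=\max(d_1,\dots,d_m).
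\]
\end{theorem}

\begin{proof}
Let $n=\ceiling{2\log_2d_{\max}}$. Every member of a final filtration of $L$ is obtained from some member by applying $V$ or $F^{-1}$. So $L^i=u(L')$ for a word $u$ of length $n$ and a submodule $L'$. Let $U$ be the image of $L'$ in $Q$, and put $N'=u(U\cap N)$ and $i'=\dim N'$.

Distinct fractions with denominators at most $d_{\max}$ differ by at least $2^{-n}$. Hence the basis vectors $e_{h,j}$ of $u(N)/u(0)$ all have the same value of $j/d_h$, and thus the same parity of $j$. The map $u(N)/u(0)\to Vu(N)/Vu(0)$ is therefore injective or zero. As $u(0)\subseteq N'\subseteq u(N)$, we get $\dim VN'=\mu_N(i')$.

A word $\epsilon u$ has at most $\frac n2+1$ runs of zeros. An initial run contributes at most $2l$ to $\sum_q\delta_q$ by Proposition~\ref{prop:excess}(4), and any other contributes at most $l$ by Lemma~\ref{lem:chain}. Put $R=l(\frac n2+4)$. Using Proposition~\ref{prop:excess}(1) and arguing as for \eqref{eq:Dbound}, we find
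\[
\dim VL^i\le\dim VN'+R,\qquad\dim F^{-1}L^i\le\dim F^{-1}N'+R+2l.
\]
Replacing $L'$ and $u$ by $L'^\perp$ and $\bar u$ replaces $U\cap N$, $N'$ and $L^i$ by their orthogonal complements. The same inequalities hold for these. By \eqref{eq:sum} and \eqref{eq:dual}, the four inequalities give
\[
|\mu(i)-\mu_N(i')|\le R,\qquad|\mu(i)-(\mu_N(i')+i-i')|\le R.
\]
Since $\mu_N(i)$ lies between $\mu_N(i')$ and $\mu_N(i')+i-i'$, we conclude that $|\mu(i)-\mu_N(i)|\le R$.
\end{proof}

\section{Covers with large error}\label{sec:lower}

From now on $X$ is not ordinary and $m=1$. We write $P$, $d$, $t$, $e_j$ and $c_s$ without the index $i$. The map $\xi$ depends on the cover only through $d$ and the adapted parameter, and these can be chosen freely.

\begin{lemma}\label{lem:global}
For every formal parameter $t$ at $P$ and every odd $d$, there is a cover of $X$ branched only at $P$, with break $d$, for which $t$ is adapted.
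\end{lemma}

\begin{proof}
As $k$ is algebraically closed, $f\mapsto f^2+f$ is surjective on $k[[t]]$ and on the finite-dimensional space $H^1(X,\cO_X)=k((t))/(k[[t]]+\cO_X(X-P))$. So $t^{-d}=\psi+f^2+f$ for some $\psi\in\cO_X(X-P)$ and $f\in k((t))$. Take the cover $y^2+y=\psi$.
\end{proof}

\subsection{A criterion for large error}

Let $T$ be multiplication by $2$ modulo $d$, viewed as a permutation of $\{1,\dots,d-1\}$. It shifts the binary expansion of $j/d$, and the digit removed is the parity of $Tj$. The \emph{past} of $j$ is the sequence of parities of $j,T^{-1}j,T^{-2}j,\dots$. It begins with $0^c$ if and only if $2^c\mid j$. If the expansion of $J/d$ begins with $w$, then the past of $T^qJ$ begins with $w_q\cdots w_1$, and the expansion of $T^qJ/d$ begins with $w_{>q}$. Note that $Ve_j=e_{T^{-1}j}$ for even $j$ and $Fe_{T^{-1}j}=e_j$ for odd $j$.

\begin{lemma}\label{lem:survive}
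Let $(w,q)$ be a site with past $p$ and $w_{q+1}=1$, and suppose that the past of $j$ begins with $p$. Suppose that for some $\omega\in W$, every $e_{j'}$ occurring in $\xi(\omega)-e_j$ either has $j'/d<[w_{>q}]$ or has past $\succ p$. Then $e_{T^{-q}j}\in Q_w$.
\end{lemma}

\begin{proof}
The space $Q_{w_{>q}}$ contains $\ker F_Q$ and $N_{w_{>q}}$. By Lemma~\ref{lem:lift} and \eqref{eq:Nw}, its image under $V$ contains $V(e_j+z)$, where every term of $z$ has past $\succ p$. Follow the vector $e_j+z$ through the letters of $p$. At a letter $0$ we apply $V$, which kills the terms of odd index and applies $T^{-1}$ to the other indices. At a letter $1$ all remaining indices are odd, since no past is $\prec p$. Applying $T^{-1}$ to them then produces a preimage under $F$. Each term of $z$ is killed where its past first differs from $p$, and we are left with $e_{T^{-q}j}$.
\end{proof}

\begin{proposition}\label{prop:criterion}
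Let $a,\rho\ge1$ and let $d\ge2^{3\rho+10}a\rho$ be odd. There are $\xi_1,\dots,\xi_a\in M_d$, each a sum of basis vectors $e_j$ with $j$ even and $j<7d/8$, with the following property. Let $\pi$ be a one point cover with break $d$ of a curve $X$ with $a_X=a$. Assume that
\begin{enumerate}
\item $l_X=a$ or $d\ge16g_X$;
\item $W$ has a basis $\omega_1,\dots,\omega_a$ such that each $\xi(\omega_h)-\xi_h$ is a combination of vectors $e_j$ for which the past of $j$ begins with $0111$.
\end{enumerate}
Then $\cE(\pi)\ge a\rho-6l_X$.
\end{proposition}

\begin{proof}
Take $v=000(100)^{\rho+1}11$, so that $\bar v=111(011)^{\rho+1}00$. For $1\le i\le\rho$ we mark the following site in each of the words $0v$ and $0\bar v$:
\[
\begin{array}{c|c|c}
\text{word}&\text{past}&\text{tail}\\\hline
0v&(001)^i0000&(100)^{\rho+1-i}11\\
0\bar v&(011)^{i+1}10&(110)^{\rho+1-i}0
\end{array}
\]
With respect to $\prec$, both entries of the first row increase with $i$, and both entries of the second row decrease with $i$. In each column the first row is below the second. So the pasts and the tails put the $2\rho$ marked sites in the same total order. All marked pasts are $\prec0111$.

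For $w\in\{0v,0\bar v\}$ the word $w1$ has length $3\rho+10$. Hence there are at least $a\rho$ integers $J$ for which the expansion of $J/d$ begins with $w1$. Choose distinct such integers $J(\gamma,h)$, one for each marked site $\gamma=(w,q)$ and each $1\le h\le a$. Put
\[
j(\gamma,h)=T^qJ(\gamma,h),\qquad\xi_h=\sum_\gamma e_{j(\gamma,h)},
\]
where the sum is over all $2\rho$ marked sites. The past of $j(\gamma,h)$ begins with the past of $\gamma$, and the expansion of $j(\gamma,h)/d$ begins with the tail of $\gamma$. So these indices are distinct, even, and less than $7d/8$.

Now let $\pi$ be as in the statement, and let $\gamma=(w,q)$ be marked. Every other marked site has a smaller tail or a larger past than $\gamma$. Lemma~\ref{lem:survive} therefore gives $e_{J(\gamma,h)}\in Q_w$. Since $J(\gamma,h)/d>[w]$, these vectors are independent modulo $N_w$. Thus
\begin{equation}\label{eq:big}
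\delta(0v)+\delta(0\bar v)\ge2a\rho.
\end{equation}

To pass from $Q$ to $L$ we need to bound $\theta(1v)+\theta(1\bar v)$. The words $0v$ and $0\bar v$ have $3\rho+10$ sites in total. At the $2\rho$ marked sites $\dim Z_q\le a$, by assumption (1) and \eqref{eq:ZW}. The indices $j(\gamma,h)$ from the first row are divisible by $4$ and exceed $d/2$, so $G(2,1)$ holds. By Lemma~\ref{lem:G}(2), $Z_q=0$ at the middle letter of each of the $\rho+1$ factors $100$ of $v$. Nine sites remain, and so
\[
\theta(0v)+\theta(0\bar v)\le2a\rho+9l.
\]
Subtracting \eqref{eq:big}, we see that the dimensions of the spaces $B_q(0v)$ and $B_q(0\bar v)$ add up to at most $9l$. By Lemma~\ref{lem:relation}(2), $Z_q(1v)=B_q(0v)$ at every site of $1v$, and likewise for $\bar v$. Hence $\theta(1v)+\theta(1\bar v)\le9l$.

By \eqref{eq:Nw} we have $\dim N_{0v}+\dim N_{0\bar v}\ge(d-3)/2=l_Y-2l-1$. Combining \eqref{eq:D}, Lemma~\ref{lem:LQ} and \eqref{eq:big} gives
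\[
D(v)\ge(l_Y-2l-1)+2a\rho-9l-l_Y\ge2a\rho-12l.
\]
We conclude by \eqref{eq:EDelta}.
\end{proof}

\subsection{Constructing base curves}

If the curve is allowed to vary, the expansions of its exact differentials can be prescribed to any order.

\begin{proposition}\label{prop:jets}
Let $l,n\ge1$ and $\alpha_1,\dots,\alpha_l\in k[[t]]$. There are a curve $X$ with $l_X=a_X=l$, a point $P\in X$ with formal parameter $t$, and a basis $\omega_1,\dots,\omega_l$ of $W$ such that $\omega_h\equiv\alpha_h^2\,dt\pmod{t^n}$ for all $h$.
\end{proposition}

\begin{proof}
Consider data consisting of an ordinary curve $C$, distinct points $P,R_1,\dots,R_l$, a formal parameter $t$ at $P$, and exact differentials $\omega_h$ with polar divisor $2R_h$. At $P$ write $\omega_h=u_h^2\,dt$. One such datum is $C=\PP^1$ with coordinate $t$, the point $P=0$, and $\omega_h=dt/(t-R_h)^2$. Here the $u_h$ are units.

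Given a datum, a series $\zeta\in k[[t]]$ and constants $b_1,\dots,b_l$, we construct a new datum in which $u_h$ is replaced by $(\zeta+b_h)u_h$ modulo $t^n$. By Riemann-Roch there is a nonconstant function $\phi$ on $C$, with only simple poles and regular at $P$ and the $R_h$, such that
\[
\phi\equiv\zeta^2+\zeta\pmod{t^n},\qquad\phi(R_h)=b_h^2+b_h.
\]
The curve $C':z^2+z=\phi$ is ordinary by \eqref{eq:lY}. Let $P'$ be the point above $P$ at which $z\equiv\zeta\pmod{t^n}$, and let $R_h'$ be the point above $R_h$ at which $z=b_h+1$. The differential $(z+b_h)^2\omega_h$ is exact and has a double pole at $R_h'$. It is regular at the other point above $R_h$, where $z+b_h$ vanishes. It is also regular at the ramified points, where $z$ has a simple pole and the pullback of $\omega_h$ vanishes to order at least two. This gives the new datum.

We may also rescale each $\omega_h$. Taking $\zeta=t$ with exactly one $b_h$ equal to zero multiplies that $u_h$ by $t$ and the others by units. Taking $\zeta=t^r$ with all $b_h\neq0$, and rescaling, multiplies $u_h$ by $1+t^r/b_h$. Every element of $k$ is a sum of two nonzero elements, so two steps of the second kind multiply the $u_h$ by $1+b_h't^r+O(t^{r+1})$ with arbitrary $b_h'\in k$. We first adjust the orders of vanishing, and then the coefficients one degree at a time. After finitely many steps $u_h\equiv\alpha_h\pmod{t^n}$ for all $h$.

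Finally, let $X\to C$ be given by $z^2+z=\phi$, where $\phi$ is regular at $P$, has a pole of order three at each $R_h$, and has only simple poles elsewhere. Then $l_X=l$ by \eqref{eq:lY}. The pullback of $\omega_h$ has order $-4+4=0$ above $R_h$, so it is regular. The $l$ pullbacks are exact and linearly independent. As $a_X\le l_X$, they form a basis of $W$. Either point above $P$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\rho=\floor{(\Lambda-\log_2\Lambda-10)/3}$. If $\rho<1$, the asserted bound is negative, and any cover with break $d$ of a curve from Proposition~\ref{prop:jets} will do. Otherwise $1\le\rho\le\Lambda$, so $2^{3\rho+10}l\rho\le d$. Take $\xi_1,\dots,\xi_l$ from Proposition~\ref{prop:criterion} with $a=l$.

The formal differential $\sum t^{d-j}\,dt/t$, summed over the $e_j$ occurring in $\xi_h$, has the form $\alpha_h^2\,dt$ because these $j$ are even. Proposition~\ref{prop:jets} with $n=d$ and Lemma~\ref{lem:global} give a cover with $l_X=a_X=l$ and $\xi(\omega_h)=\xi_h$. For this cover $\cE(\pi)\ge l\rho-6l\ge\frac l3(\Lambda-\log_2\Lambda)-11l$.
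\end{proof}

\subsection{A fixed base curve}

On a fixed curve we can vary only the parameter $t$. This is enough to control a sparse set of coefficients.

\begin{lemma}\label{lem:sparse}
Let $\omega_1,\dots,\omega_a$ be a basis of $W$. Let $\Sigma$ be a finite set of odd integers $s\ge4g$, any two of which differ by at least $2g$. Then the formal parameter $t$ at $P$ can be chosen so that the coefficients $c_s(\omega_h)$, for $s\in\Sigma$ and $1\le h\le a$, take any prescribed values.
\end{lemma}

\begin{proof}
After a change of basis we may write $\omega_h=df_h(t)$, where the series $f_h$ have odd orders $s_1<\dots<s_a\le2g-1$. For odd $s$, the number $c_s(\omega_h)$ is the coefficient of $t^s$ in $f_h$. We treat the elements $s\in\Sigma$ in increasing order. Substitute $t+\beta$ for $t$, where $\beta=\sum_ib_it^{s-s_i+1}$. The order of $\beta$ is at least $s-2g+2>s/2$, so
\[
f_h(t+\beta)\equiv f_h+f_h'\beta\pmod{t^{s+1}}.
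\]
The coefficients in degrees at most $s-2g$ are unchanged, and $c_s(\omega_h)$ increases by $\sum_ib_ic_{s_i}(\omega_h)$. The matrix $(c_{s_i}(\omega_h))$ is triangular and invertible, so we can choose the $b_i$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The upper bound follows from Theorem~\ref{thm:upper}.

Suppose first that $a=1$. Write a generator of $W$ locally as $\omega=df$, where $f$ has odd order $s\le2g-1$. Take $d$ large with $d\equiv-s\pmod{16}$, and take the largest $\rho$ allowed in Proposition~\ref{prop:criterion}. Thus $\rho\sim\frac13\log_2d$. We can choose $t$ so that
\[
f=t^s+\sum t^{d-j},
\]
where the sum is over the $e_j$ occurring in $\xi_1$. Indeed $d-j>d/8>s$, so both sides are $s$-th powers of uniformizers. For the cover given by Lemma~\ref{lem:global} we have $\xi(\omega)=e_{d-s}+\xi_1$. Since $d-s\equiv2d\pmod{16}$, the past of $d-s$ begins with $0111$. Hence $\cE(\pi)\ge\rho-6l$, and the limit superior is $\frac13$.

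Now let $a$ be arbitrary. Define $r$ by $4g<2^{r-1}\le8g$, take $d$ large with $d\equiv-1\pmod{2^{r-1}}$, and let $\rho$ be maximal with $2^{r(\rho+1)}a\le d$. There are at least $a$ integers $J$ for which the expansion of $J/d$ begins with $(10^{r-1})^\rho1^r$. Applying $T^{r\rho}$, we find distinct $j_1,\dots,j_a$ whose pasts begin with $(0^{r-1}1)^\rho$ and which satisfy $j_h/d>1-2^{-r}$. Apply Lemma~\ref{lem:sparse} to the set of $s\equiv d\pmod{2^{r-1}}$ with $0<s<d$, and then Lemma~\ref{lem:global}. We obtain a cover for which $\xi(\omega_h)-e_{j_h}$ involves no $e_j$ with $2^{r-1}\mid j$.

Let $w=(0^{r-1}1)^\rho$. For $1\le i\le\rho$, the site $q=ir-1$ has past $(0^{r-1}1)^{i-1}0^{r-1}$. Lemma~\ref{lem:survive} shows that $e_J\in Q_w$ for $J=T^{-q}j_h$. The expansion of $J/d$ begins with $(0^{r-1}1)^i1$, so these $a\rho$ indices are distinct and exceed $d[w]$. Thus $\delta(w)\ge a\rho$. The condition $G(2,r)$ holds, so $\theta(\bar w)=0$ by Lemma~\ref{lem:G}(2). Lemma~\ref{lem:LQ} gives
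\[
\dim L_w\ge\floor{d[w]}+a\rho\ge2l_Y[w]+a\rho-4l-1.
\]

On the other hand, for every word $u$ we have $\dim L_{0u}=\frac12(\dim L_u+D(u))$ and $\dim L_{1u}=l_Y+\frac12(\dim L_u-D(u))$. By induction on the length, $|\dim L_u-2l_Y[u]|\le\Delta$. Therefore $\Delta\ge a\rho-4l-1$. Since $\rho\sim\frac1r\log_2d$ and $r\le\log_2(16g)$, the lower bound follows from \eqref{eq:EDelta}.
\end{proof}

\section{General one point covers}\label{sec:general}

Fix $X$ and $P$, and put $n=\floor{\log_2d}$ and $\kappa=\ceiling{\log_2(16g^2)}$. We assume that $n\ge2\kappa$.

\begin{lemma}\label{lem:open}
For $\psi$ in a dense open subset of $H^0(X,\cO_X(dP))$, the cover $y^2+y=\psi$ has break $d$ and satisfies $G(\alpha+1,\beta+1)$ for all $\alpha,\beta\ge0$ with $\alpha+\beta\le n-\kappa$.
\end{lemma}

\begin{proof}
We restrict to $\psi$ with a pole of exact order $d$, and use the adapted parameter $\psi^{-1/d}$. It suffices to treat one pair $(\alpha,\beta)$. Let $\Sigma$ consist of the $a$ smallest integers $s\ge4g$ with $s\equiv d\pmod{2^{\alpha+1}g}$. They satisfy $s<6g^22^\alpha<d/2^{\beta+1}$. Hence $G(\alpha+1,\beta+1)$ holds as soon as the square matrix $(c_s(\omega_h))_{s\in\Sigma,\,h\le a}$ is invertible. This is an open condition on $\psi$, because the entries are regular functions on the \'etale cover obtained by extracting a $d$-th root of the leading coefficient.

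By Lemma~\ref{lem:sparse} the matrix is invertible for some parameter $t$. By Riemann-Roch there is a $\psi$ for which $\psi-t^{-d}$ has pole order less than $2g$. Then $\psi^{-1/d}=t(1+O(t^{d-2g+1}))$, and this parameter gives the same coefficients $c_s$ for $s<d/2$. So the open set is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\psi$ as in Lemma~\ref{lem:open}. Consider, in any word, a run of $\alpha$ zeros that is preceded by a $1$ and followed by exactly $\beta\ge0$ ones. Lemma~\ref{lem:G}(2) gives
\begin{equation}\label{eq:vanish}
Z_q=0\text{ on this run if }\alpha+\beta\le n-\kappa.
\end{equation}

We first bound the error. By Lemma~\ref{lem:chain}, a run of $v$ other than the first contributes at most $l$ to the sum $S$ in \eqref{eq:master}. By \eqref{eq:vanish} it contributes nothing unless it and the next run have total length greater than $n-\kappa\ge n/2$. At most two such pairs of runs lie inside $[1,n]$, since any two of them overlap. Among the runs meeting $[1,n]$, only the last two can begin a pair that is not inside $[1,n]$. So we may take $S=4l$. This gives $\Delta\le9l+3$ and $\cE(\pi)\le7l$.

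For the exact formula, call a word \emph{good} if it has no subword $0^\alpha1^\beta$ or $1^\alpha0^\beta$ with $\alpha+\beta>n-\kappa$. We claim that for good $w$
\begin{equation}\label{eq:good}
\dim Q_w=\dim N_w+l,\qquad\dim L_w=\dim N_w+2l.
\end{equation}
Write $w=0^\alpha u$, where $u$ is empty or begins with $1$, and let $\beta$ be the number of initial ones of $u$. By \eqref{eq:vanish} we have $\theta(u)=0$, so $Q_u\cap N=N_u$. As $\ker F_Q\subseteq Q_u\subseteq\ker F_Q^{\beta+1}$, Lemma~\ref{lem:G}(1) gives $\tau(Q_u)=\ker F_M$. Hence $\dim Q_u=\dim N_u+l$.

Suppose that $z\in Q_u$ is killed by $V^\alpha$ and does not lie in $N$. Then the last iterate $V^iz$ outside $N$ maps to a nonzero element of $\Theta(\ker V_N^\alpha,\ker F_Q^{\beta+1})$, contradicting Lemma~\ref{lem:G}(1). So $V^\alpha$ has the same kernel on $Q_u$ and on $N_u$, which proves the first formula in \eqref{eq:good}.

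The word $\bar w$ is also good, so duality gives $\dim K_w=\dim N_w+l$. If $w$ does not begin with $0$, then $\theta(w)=0$, and Lemma~\ref{lem:LQ} gives $L_w\cap K=K_w$. Moreover $\ker F_M\subseteq\pi_*L_w\subseteq\tau(Q_w)=\ker F_M$. This proves the second formula for such $w$. The remaining case follows from $L_w=(L_{\bar w})^\perp$.

Finally, since $2^{n+1}>d$, each integer $0\le j<d$ equals $\floor{d[w]}$ for some word $w$ of length $n+1$. If $0w$ is good, then \eqref{eq:good} gives $\dim L_w=j+2l$ and $\dim VL_w=\floor{j/2}+2l$. That is, $\mu_L(i)=\floor{i/2}+l$ for $i=j+2l$. A word of length $n+2$ that is not good contains a subword $0^\alpha1^\beta$ or $1^\alpha0^\beta$ of length exactly $n-\kappa+1$. There are at most $(\kappa+2)2^{\kappa+2}(n+2)$ such words. Together with the indices $i<2l$, this leaves $O_X(\log d)$ exceptions.
\end{proof}

\end{document}
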